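# Exact high-density correlation energy of one-dimensional metallic quantum wires under arbitrary confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of a ferromagnetic single-subband quantum wire in the thermodynamic limit. We prove that its correlation energy per electron is $\epsilon_c=\epsilon_0+\epsilon_1r_s+O(r_s^2|\ln r_s|^p)$, with an error bound that is uniform over all transverse confinements and wire widths. For an ultrathin wire, $\epsilon_0$ tends to $-\pi^2/360$ a.u. for every confinement model, and it never lies below this value. The limit $-0.03002$ a.u. recently reported for three square-well models is therefore excluded. The coefficient $\epsilon_1$ also has a universal limit. We obtain this limit, previously known only numerically, in closed form in terms of zeta values and two alternating Euler sums. At any fixed density, the exact correlation energy becomes independent of the confinement as the width tends to zero.

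## I. INTRODUCTION

Electrons in the lowest subband of a quantum wire interact through a Coulomb potential that is softened at distances of the order of the wire width $b$. The softening depends on the transverse confinement, so it is important to know which ground-state properties are independent of it.

For the strictly one-dimensional (1D) gas, Loos [1] and Loos and Gill [2] obtained $\epsilon_c=-\pi^2/360+0.00844621\,r_s+\cdots$ by formal perturbation theory. The second coefficient was found numerically, and Ref. [2] reports that a closed form could not be obtained. Ashokan *et al.* [3] recovered $-\pi^2/360$ for harmonic and cylindrical wires in the first-order random phase approximation (FRPA), and Girdhar *et al.* [4] studied the finite-width corrections. Gangwar *et al.* [5] evaluated the FRPA numerically for six confinement models. They reported the ultrathin limit $-\pi^2/360$ for three of them and about $-0.03002$ for the other three. None of these works bounds the difference between the approximation and the exact energy.

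Rigorous results in the thermodynamic limit have recently appeared for the dense three-dimensional gas [6,7] and for dilute 1D gases [8]. They do not cover the dense Coulomb wire, which is a gapless Luttinger liquid with an interaction that is singular at both short and long distances.

In this work we prove the high-density expansion of the exact energy through order $r_s$ for all confinements at once, and we evaluate both coefficients in the ultrathin limit. The proof uses a unitary transformation quadratic in particle-hole pairs, as in rigorous work on Fermi gases (see Ref. [9]). We combine it with the dyadic scales and spanning-tree estimates of constructive field theory [10].

The paper is organized as follows. Section II defines the model and the coefficients. Section III states the expansion of the exact energy, and Sec. IV treats the ultrathin wire. The results are discussed in Sec. V and summarized in Sec. VI. The longer derivations are in the appendices. We use Hartree atomic units, and $A\lesssim B$ means $A\le CB$ with an absolute constant $C$.

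## II. THEORETICAL FORMALISM

### A. Confinement models

Let $R\ge0$ be the transverse distance between two electrons, and let an overline denote the average over its distribution. The effective interaction is $\overline{(x^2+R^2)^{-1/2}}$, with Fourier transform $2\overline{K_0(|q|R)}$. We allow any distribution of $R$. The strictly 1D wire has $R=0$. The six models of Ref. [5] are special cases:

| Model | Confinement | $\overline{R^2}$ |
|---|---|---|
| $V_1$ | harmonic | $4b^2$ |
| $V_2$ | cylindrical ($R=b$) | $b^2$ |
| $V_3$ | square well | $(1/3-2/\pi^2)b^2$ |
| $V_4$ | square–triangular ($z_0=b$) | $(5/6-1/\pi^2)b^2$ |
| $V_5$ | harmonic–delta | $b^2$ |
| $V_6$ | square–delta | $(1/6-1/\pi^2)b^2$ |

We measure lengths in units of $1/k_F$, where $k_F=\pi/2r_s$. The coupling constant is then $\lambda=2r_s/\pi$. With $g(s)=\overline{\exp(-s^2k_F^2R^2)}\in[0,1]$, the interaction and its transform are

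$$
\frac2{\sqrt\pi}\int_0^\infty g(s)e^{-s^2x^2}ds,\qquad V(q)=2\int_0^\infty g(s)e^{-q^2/4s^2}\frac{ds}s. \tag{1}
$$

Only differences of $V$ will occur, and these are finite for every $g$. For $R=0$ we may take $V(q)=-2\ln|q|$.

### B. Hamiltonian

We place $N$ spin-polarized electrons, with $N$ odd, on a ring of length $L=\pi N$. Let $\Omega$ be the Fermi sea, $T$ the kinetic energy, and $K=T-\langle T\rangle_\Omega$. Define

$$
W_s=\sum_{i<j}\sum_{n\in\mathbb Z}e^{-s^2(x_i-x_j+nL)^2},\qquad
W_{\rm tot}=\frac2{\sqrt\pi}\int_0^\infty g(s)\big(W_s-\langle W_s\rangle_\Omega\big)ds. \tag{2}
$$

The Hamiltonian, measured from the plane-wave Hartree–Fock energy, is $k_F^2(K+\lambda W_{\rm tot})$. The background and Madelung constants cancel in this difference. If $E_N$ is the lowest eigenvalue of $K+\lambda W_{\rm tot}$, the exact correlation energy per electron is

$$
\epsilon_c=\frac{\pi}{\lambda^2}\lim_{N\to\infty}\frac{E_N}{L}. \tag{3}
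$$

All bounds below hold for both the upper and the lower limit in Eq. (3).

### C. Second- and third-order energies

A double excitation of zero total momentum has particles $k_1,k_4$ and holes $k_2,k_3$, with

$$k_1>1>k_2>k_3>-1>k_4,\qquad k_1+k_4=k_2+k_3.$$

Put $u=k_1-k_2$, $v=k_1-k_3$ and $\xi_k=(k^2-1)/2$. The excitation energy is $D=\sum_i|\xi_{k_i}|=uv$. The first-order amplitude is $-\Gamma$, where $\Gamma=[V(u)-V(v)]/D$.

Let $d\mu=dk_4\,du\,dv/(2\pi)^3$ on the allowed region. The Rayleigh–Schrödinger energies per unit length are $e_2=-\int D\,\Gamma^2d\mu$ and $e_3=e_{\rm se}+e_{\rm pp}+e_{\rm hh}+e_{\rm ph}$, with

$$
\begin{aligned}
e_{\rm se}&=\int d\mu\,\Gamma^2\,[\Sigma(k_1)+\Sigma(k_4)-\Sigma(k_2)-\Sigma(k_3)],\\
e_{\rm pp}&=\int d\mu\int\frac{dk_1'}{2\pi}\,\Gamma\Gamma'\,[V(k_1-k_1')-V(k_1-k_4')],\\
e_{\rm hh}&=\int d\mu\int\frac{dk_2'}{2\pi}\,\Gamma\Gamma'\,[V(k_2-k_2')-V(k_2-k_3')],\\
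e_{\rm ph}&=2\int d\tilde\mu\int\frac{dv'}{2\pi}\,\Gamma\Gamma'\,[V(u)-V(v-v')].
\end{aligned}\tag{4}
$$

Here $\Sigma(k)=-\int_{-1}^1V(k-k')\,dk'/2\pi$ is the exchange self-energy. Primes denote a second allowed excitation. It shares the two holes in $e_{\rm pp}$, the two particles in $e_{\rm hh}$, and the pair $k_3,k_4$ in $e_{\rm ph}$. In $d\tilde\mu$ both orderings of the holes are included.

We define

$$
\epsilon_0=\pi e_2,\qquad \epsilon_1=2e_3. \tag{5}
$$

These depend only on the distribution of $R/r_s$. Appendix A shows that they converge absolutely and are uniformly bounded. The FRPA correlation energy is the coupling-constant integral of the first-order structure factor, so it equals $\epsilon_0$.

## III. GROUND-STATE ENERGY

**Theorem 1.** There are absolute constants $C$, $p$ and $r_0>0$ such that, for every distribution of $R$ and every $r_s<r_0$,

$$
|\epsilon_c-\epsilon_0-\epsilon_1r_s|\le C\,r_s^2\,|\ln r_s|^p. \tag{6}
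$$

The proof is in Appendices B and C. We first remove the two ends of the $s$ integral in Eq. (2), which leaves a potential whose integral is only $O(|\ln r_s|)$. A unitary transformation then cancels the terms that create two particle-hole pairs. Its vacuum terms give $\epsilon_0$ and $\epsilon_1$. The other terms are controlled by the kinetic energy per unit length, so no spectral gap is needed.

## IV. CORRELATION ENERGY OF THE ULTRATHIN WIRE

We write $\zeta_n=\zeta(n)$ and

$$
\sigma_k=\sum_{n>m\ge1}\frac{(-1)^n}{n^{k-1}m},\qquad \sigma_4=0.08778567\ldots,\quad\sigma_6=0.02639915\ldots
$$

**Theorem 2.** Let $R=bR_0$, where $R_0$ has a fixed distribution with a finite third moment. This includes all six models above.

(a) For all $b$ and $r_s$, $\epsilon_0\ge-\pi^2/360$. As $b/r_s\to0$,

$$
\epsilon_0=-\frac{\pi^2}{360}+\frac{\pi^2+3}{72}\,\frac{\overline{R^2}}{r_s^2}\ln\frac{r_s}{b}+O\!\left(\frac{b^2}{r_s^2}\right). \tag{7}
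$$

(b) As $b/r_s\to0$, $\epsilon_1$ tends to $\epsilon_1^*=0.008446205\ldots$, where

$$
\begin{aligned}
\pi^4\epsilon_1^*={}&4\ln2-\zeta_2-\tfrac{19}{2}\zeta_3+4\zeta_4+\tfrac{229}{8}\zeta_5-12\zeta_2\zeta_3\\
&+\tfrac{55}{4}\zeta_3^2-\tfrac{203}{12}\zeta_6-16(\sigma_4+\sigma_6).
\end{aligned}\tag{8}
$$

(c) At every $r_s>0$, with $R$ in atomic units,

$$
\big|\epsilon_c-\epsilon_c|_{R=0}\big|\lesssim\overline R\,(r_s^{-2}+r_s^{-1}). \tag{9}
$$

Part (b) is proved in Appendices A and D, and part (c) in Appendix B.

*Proof of (a).* At fixed $u<v$, the allowed values of $k_4$ have measure $\omega=\max(0,u-|v-2|)$. Hence

$$
\epsilon_0=-\frac1{8\pi^2}\iint_{0<u<v}\omega\,\frac{[V(u)-V(v)]^2}{uv}\,du\,dv. \tag{10}
$$

With $z=qk_FR$ we have $-qV'(q)=2\overline{zK_1(z)}$, and $0\le zK_1(z)\le1$. Therefore

$$
V(u)-V(v)=2\ln\frac vu-\Delta,\qquad \Delta=2\int_u^v\overline{\big(1-zK_1(z)\big)}\,\frac{dq}q,\qquad 0\le\Delta\le2\ln\frac vu .
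$$

So $\epsilon_0$ is smallest when $\Delta=0$. Substitute $u=yv$ and use $\int\omega\,dv/v=-2\ln(1-y^2)$. The smallest value is

$$
\frac1{\pi^2}\int_0^1\ln^2y\,\ln(1-y^2)\frac{dy}y=-\frac{\zeta_4}{4\pi^2}=-\frac{\pi^2}{360}.
$$

For the correction, we use two bounds that hold for all $z>0$:

$$
1-zK_1(z)=\tfrac12z^2\ln(1/z)+O\big(z^2\ln(2+z)\big),\qquad 1-zK_1(z)\lesssim z^{5/4}.
$$

The second shows that the $\Delta^2$ term in Eq. (10) is $O((k_Fb)^{5/2})$. The first shows that the linear term is

$$
\frac{k_F^2\overline{R^2}}{4\pi^2}\ln\frac1{k_Fb}\iint_{0<u<v}\omega\,\frac{v^2-u^2}{uv}\ln\frac vu\,du\,dv+O(k_F^2b^2).
$$

The error integrals converge because $\omega\le u$, and because $v-u<2$ on the support of $\omega$. The double integral equals

$$
-\frac83\int_0^1\frac{y(3-y^2)\ln y}{1-y^2}\,dy=\frac29(\pi^2+3).
$$

This gives Eq. (7). ∎

## V. RESULTS AND DISCUSSION

Theorems 1 and 2 show that the exact correlation energy tends to $-\pi^2/360$ whenever $r_s\to0$ and $b/r_s\to0$, at any relative rate and for every confinement model. For the strictly 1D wire,

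$$
\epsilon_c=-\frac{\pi^2}{360}+\epsilon_1^*r_s+O(r_s^2|\ln r_s|^p). \tag{11}
$$

In particular there is no $r_s\ln r_s$ term, as anticipated in Ref. [1]. Equation (8) agrees with all six significant digits of the ring value $0.00844621$ [2], and with the extrapolated value $0.00844(7)$ [1]. Neither number is used in its derivation.

The value $-0.03002$ reported in Ref. [5] for $V_3$, $V_4$ and $V_6$ lies below the bound in Theorem 2(a). It cannot be the FRPA energy of these models at any width. By Theorem 1, it is not the high-density limit of their exact energy either. We have made no numerical calculation and do not identify the source of the discrepancy.

At small finite width, the leading dependence of $\epsilon_0$ on the confinement is through $\overline{R^2}$ alone. The table in Sec. II shows that the square-well models $V_3$ and $V_6$ approach the limit faster than the others at equal nominal $b$.

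For $V_1$ and $V_2$, the logarithmic coefficient in Eq. (7) is twice that in Eqs. (38) and (39) of Ref. [4]. There the $O(b^2)$ term appears to have been kept in only one of the two factors of the potential.

Theorem 1 needs no relation between $b$ and $r_s$. It shows that the FRPA error is $O(r_s)$ uniformly in the width, and it identifies the leading part of that error. The theorem concerns the fully polarized single-subband model. We have not optimized $C$, $p$ or $r_0$.

## VI. CONCLUSIONS

We have proved the high-density expansion of the exact correlation energy of a ferromagnetic quantum wire through order $r_s$, uniformly in the confinement. Both coefficients are universal in the ultrathin limit. The first is $-\pi^2/360$, and the second is given in closed form by Eq. (8). The independence of the confinement extends to all densities as the width tends to zero.

## APPENDIX A: CONVERGENCE OF THE COEFFICIENTS

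Set $\theta=1/20$ and

$$
\|V\|=\inf_c\sup_q\frac{|V(q)-c|}{|q|^\theta+|q|^{-\theta}}.
$$

We claim that $e_2$ and $e_3$ are bounded multilinear forms in this seminorm.

The energy $D$ dominates the sum of the distances of the four momenta from the Fermi points, and any three of these momenta can serve as coordinates. So $1/D$ is locally in $L^r$ for $r<3$, and $1/(DD')$ is locally in $L^{4/3}$. A product of three factors $|q|^{-\theta}$ is locally in $L^4$. Hölder's inequality now gives local convergence of all terms except $e_{\rm se}$.

In $e_{\rm se}$, the difference $\Sigma(k)-\Sigma(\pm1)$ consists of integrals of $V-c$ over intervals of length $||k|-1|$. The bracket in Eq. (4) is thus locally $\lesssim\|V\|D^{1-\theta}$, and the same argument applies. At infinity the holes remain bounded and $D\gtrsim k_1^2$, so all the integrals converge. This proves the claim.

Scaling $s$ in Eq. (1) gives

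$$
|g(s)|\le\eta\,(s^\theta+s^{-\theta})\quad\Longrightarrow\quad\|V\|\lesssim\eta. \tag{A1}
$$

This has three consequences.

1. The coefficients $e_2$ and $e_3$ are uniformly bounded.
2. Since $1-g(s)\le s^\theta\,\overline{(k_FR)^\theta}$, they tend to their $R=0$ values as $b/r_s\to0$.
3. Restricting $s$ to $[\kappa,1/\kappa]$ changes them by $O(\kappa^\theta)$.

## APPENDIX B: SHORT- AND LONG-RANGE PARTS

We need a ring version of the many-particle Hardy inequality [11]. Order the electrons around the ring, continue them periodically, and let $d_l$ be the gaps. By convexity,

$$
(x_{i+n}-x_i)^{-2}\le n^{-3}\sum_{l=i}^{i+n-1}d_l^{-2}.
$$

The wave function vanishes when a gap closes. Summing over $i$ and $n$ and applying the 1D Hardy inequality to each gap gives

$$
\sum_{i<j}\sum_n(x_i-x_j+nL)^{-2}\lesssim T,\qquad\text{hence}\qquad 0\le\int_{1/\kappa}^\infty W_s\,ds\lesssim\kappa T. \tag{B1}
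$$

For small $s$, let $f_{s,x}$ be the periodization of $e^{-2s^2(\cdot-x)^2}$. Put $\delta\rho(f)=\sum_if(x_i)-(N/L)\int f$. Comparison of Fourier coefficients gives

$$
W_s=\frac s{\sqrt\pi}\int_0^L\delta\rho(f_{s,x})^2\,dx+\text{const},\qquad\|\delta\rho(f_{s,x})\Omega\|\lesssim1. \tag{B2}
$$

The last bound follows from $\langle|\rho_q|^2\rangle_\Omega\le L|q|/2\pi$ for the density modes $\rho_q$ with $q\ne0$.

For $\kappa\le1$, the part of $W_{\rm tot}$ with $s>1/\kappa$ is therefore bounded below by $-C\kappa L$. The part with $s<\kappa$ is bounded below by $-C\kappa^2L$.

*Proof of Theorem 2(c).* Taking $\kappa=1$ gives $W_{\rm tot}\ge-CL$. Since $E_N\le0$, every ground state has $\langle T\rangle\lesssim(1+\lambda)L$.

Next, $1-g(s)\le sk_F\overline R$. The two pair potentials therefore differ by at most $Ck_F\overline R/x^2$. By Eq. (B1), the difference of the interactions is bounded by $Ck_F\overline R\,(T+L)$. Use each ground state as a trial state for the other Hamiltonian. Then $|E_N-E_N|_{R=0}|\lesssim\overline R(1+\lambda)L$, which gives Eq. (9). ∎

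## APPENDIX C: PROOF OF THEOREM 1

Take $\lambda$ small and $L\ge\lambda^{-2}$. Put $\mathcal L=\ln(1/\lambda)$ and $\kappa=\lambda^{40}$. The exponent $p$ may increase from line to line.

Let $W$ be the part of $W_{\rm tot}$ with $\kappa\le s\le1/\kappa$. Its pair potential $w$ satisfies $\|w\|_1\lesssim\mathcal L$. For a normalized $N$-electron state $\psi$, define

$$
t=t(\psi)=\lambda^4+\langle K\rangle_\psi/L .
$$

### 1. Elementary estimates

Let $c_k$ annihilate a particle for $|k|>1$ and a hole for $|k|<1$. Then $K=\sum|\xi_k|c_k^\dagger c_k$.

A *leg* is an operator $c_m(x)=L^{-1/2}\sum_km(k)e^{\pm ikx}c_k$ or its adjoint. Here $|m|\le1$, and $m$ is supported either on particles or on holes. If $m$ is supported in $|\xi|\le2E$, the anticommutation relations give

$$
\|c_m(x)\|\lesssim d(E)^{1/2},\qquad d(E)=\min(E,\sqrt E).
$$

In particular, hole legs are bounded.

Write $\|F\|_\psi^2=L^{-1}\int\|F(x)\psi\|^2dx$. If $m$ is supported in $|\xi|\ge E$, then $\|c_m\|_\psi^2\le t/E$. For arbitrary legs, uniformly in the separation $y$,

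$$
\|c_m(\cdot)\|_\psi\lesssim t^{1/4},\qquad\|c_m(\cdot)\,c_{m'}(\cdot+y)\|_\psi\lesssim\mathcal L\,t^{1/2}. \tag{C1}
$$

For the first bound, split $m$ at $E=\sqrt t$. For the second, split according to the dyadic scale $E$ of the more energetic leg. Let that leg act first and bound the other by its norm. The result is at most a constant times

$$
\lambda^2+\sum_{E\ge\lambda^2}\big(t\,d(E)/E\big)^{1/2}\lesssim\mathcal L\,t^{1/2}.
$$

The scales $E\gtrsim\lambda^{-4}$ contribute only $O(\lambda t^{1/2})$.

Normal order $W$ with respect to $\Omega$. On the $N$-electron space it is the sum of a quadratic exchange term $W_2$ and a quartic term $W_4$.

The term $W_2$ is diagonal in momentum. Its symbol is even, and it changes by $O(\mathcal L/L)$ between neighboring momenta because the difference telescopes. The numbers of particles and holes are equal, so we may subtract the value at the last occupied momentum. This gives $\pm W_2\lesssim\mathcal LK$.

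Each monomial of $W_4$ has at most two particle annihilators and two particle creators. By the Cauchy–Schwarz inequality and Eq. (C1), monomials whose legs divide into creators and annihilators as $4+0$, $3+1$ and $2+2$ are bounded by $L\mathcal L^p$ times

$$
t^{1/2},\qquad t^{3/4},\qquad t, \tag{C2}
$$

respectively. A ground state $\Psi$ of $K+\lambda W$ has energy at most zero. Hence $t(\Psi)\lesssim\lambda^2\mathcal L^p$.

### 2. The unitary transformation

Choose a smooth $\chi\ge0$ supported in $[1/2,2]$, with $\sum_E\chi(r/E)=1$ for $r>0$, the sum being over dyadic $E$. Put

$$
\chi_*(k)=\sum_{\lambda^2\le E\le\lambda^{-4}}\chi(|\xi_k|/E).
$$

This sum has $O(\mathcal L)$ terms. Let $Q^+$ be the four-creator part of $W$ with $\chi_*$ inserted on every leg. Define

$$
Q=Q^++(Q^+)^\dagger,\qquad G=\int_0^\infty e^{-\tau K}Q^+e^{\tau K}d\tau,\qquad B=G^\dagger-G.
$$

The operator $B$ involves finitely many modes, conserves $N$, and satisfies $[K,B]=-Q$. With $\operatorname{ad}X=[X,B]$, Taylor's formula gives

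$$
e^{-\lambda B}(K+\lambda W)e^{\lambda B}=K+\lambda(W-Q)+\lambda^2\operatorname{ad}\big(W-\tfrac12Q\big)+\lambda^3\operatorname{ad}^2\big(\tfrac12W-\tfrac16Q\big)+\mathcal E. \tag{C3}
$$

The remainder $\mathcal E$ is an integral, of total weight $O(\lambda^4)$, of the operators $e^{-rB}(\operatorname{ad}^3X)e^{rB}$ with $0\le r\le\lambda$ and $X\in\{W,Q\}$.

Since $|\langle Q\rangle|\lesssim L\mathcal L^pt^{1/2}$, integration of $d\langle K\rangle/dr=-\langle Q\rangle$ gives

$$
t(e^{rB}\psi)^{1/2}\le t(\psi)^{1/2}+C\lambda\mathcal L^p\qquad(|r|\le\lambda). \tag{C4}
$$

We only use the states $e^{rB}\Omega$ and $e^{rB}\Psi$, so we may assume $t\le1$ from now on.

In the $4+0$ part of $W-Q$, one leg carries $1-\chi_*$. That leg either has norm $O(\lambda)$ or has scale $E\gtrsim\lambda^{-4}$. In both cases the proof of Eq. (C1) bounds the term by $L\mathcal L^p\lambda t^{1/2}$. As $\lambda\le t^{1/4}$,

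$$
|\langle W-Q\rangle_\psi|\lesssim L\mathcal L^pt^{3/4}. \tag{C5}
$$

### 3. Commutator estimates

**Lemma.** For $X\in\{W,Q\}$ and $t\le1$,

$$
\begin{aligned}
|\langle\operatorname{ad}X\rangle_\psi-\langle\operatorname{ad}X\rangle_\Omega|&\lesssim L\mathcal L^p\,t^{1/2},\\
|\langle\operatorname{ad}^2X\rangle_\psi-\langle\operatorname{ad}^2X\rangle_\Omega|&\lesssim L\mathcal L^p\,t^{1/4},\\
|\langle\operatorname{ad}^3X\rangle_\psi|&\lesssim L\mathcal L^p\,(1+t^{1/2}/\lambda).
\end{aligned}\tag{C6}
$$

*Proof.* By Wick's theorem, $\operatorname{ad}^nX$ is a finite sum of normal-ordered connected graphs. Each graph has one $X$ vertex and $n$ vertices of type $B$, and no line joins a vertex to itself. Graphs without external legs give the vacuum expectation value. Each vertex is an integral over two points, with weight bounded by $C|w(x-y)|$.

Fix the dyadic scale of each $B$ leg. Summing over these scales later costs $\mathcal L^p$. A $B$ leg of scale $E$ has the multiplier $\chi(|\xi|/E)e^{-\tau|\xi|}$. This is $e^{-\tau E/4}$ times a smooth bump of width $d(E)$, whose rescaled derivatives are uniformly bounded. The $\tau$ integral at a vertex thus gives a factor $C/E_{\max}$, where $E_{\max}$ is the largest of its four scales.

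Every contraction involves a $B$ leg. Its kernel in real space is therefore the Fourier transform of such a bump. It has $L^1$ norm $O(1)$, and supremum $O(d(E))$ for the scale $E$ of each $B$ leg involved.

Choose a spanning tree of the graph. Bound the tree lines in $L^1$ and the other lines by their suprema. Mark all external legs of $X$, and possibly some external $B$ legs. Bound the unmarked external legs by their norms. Call a $B$ leg *retained* if it is neither marked nor on a tree line. Each retained leg contributes at most $CE^{1/2}$.

Now apply the Cauchy–Schwarz inequality between the creators and the annihilators, averaging over the common translation of the graph. On each side, apply Eq. (C1) to two marked legs, or to all of them if there are fewer than two. Include the particle legs of $X$ in this choice, which is possible because there are at most two on each side. Bound any remaining marked legs by their norms. With $m$ marked legs in total, this gives the factor

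$$
L\mathcal L^2\,t^{\min(m,2)/4}.
$$

A marked $B$ leg costs at most $C\max(1,E^{1/2})$. The relative positions are integrated using the tree lines and $\|w\|_1\lesssim\mathcal L$.

Only the two particle legs of a $B$ vertex can have $E>1$. The total factor of a $B$ vertex is therefore

- $O(1)$ if at least two of its legs are retained;
- $O(1/\lambda)$ if exactly one is retained, since $E_{\max}\ge\lambda^2$.

It remains to choose the trees and the marks.

*Case $n=1$.* In a graph with external legs, both vertices have an external leg. This also holds for $W_2$, which has the form $c^\dagger c$ and so contracts only once with $B$. Mark one external $B$ leg. Then $m\ge2$, and two $B$ legs are retained.

*Case $n=2$.* Every vertex has tree degree at most two. If $X$ has an external leg, no further mark is needed. Otherwise some vertex $B_1$ has an external leg.

- If $X$ is joined directly to the other vertex $B_2$, choose a tree in which $B_1$ is a leaf, and mark an external leg of $B_1$.
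- If not, $B_2$ is joined only to $B_1$, by at most two lines. It is then a leaf with an external leg, which we mark.

In all cases $m\ge1$, and each $B$ vertex retains at least two legs.

*Case $n=3$.* If some spanning tree gives every $B$ vertex degree at most two, the graph is $O(L\mathcal L^p)$. Otherwise the graph is a star centered on a $B$ vertex, with no lines between the leaves, because any such line would give a spanning path.

Each of the two $B$ leaves is then joined to the center by at most two lines, and so has an external leg. Mark one on each. The leaves retain two legs each, the center retains one, and $m\ge2$. The graph is $O(L\mathcal L^pt^{1/2}/\lambda)$. ∎

### 4. Vacuum terms

Put $\Phi=G\Omega$. The vacuum terms in Eq. (C3) are

$$
\lambda^2\big[\langle\Phi,K\Phi\rangle-2\operatorname{Re}\langle W\Omega,\Phi\rangle\big]+\lambda^3\langle\Phi,W\Phi\rangle. \tag{C7}
$$

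To obtain the cubic term, note that $B^2\Omega$ has components with zero or eight excitations only, and that $Q$ changes the number of excitations by four.

After division by $L$, these are Riemann sums. They converge to the integrals for $e_2$ and $e_3$ with the potential $w$ and with cutoff factors in $[0,1]$. The cutoff factors equal one unless some momentum has $|\xi|\le2\lambda^2$ or $|\xi|\ge\lambda^{-4}/2$. By symmetry, we may take that momentum to be unprimed.

The Fourier transform of $w$ is $O(\mathcal L)$, and the self-energy bracket is $O(\mathcal LD)$. Since $D'$ contains the energy of a shared momentum and that of a moving one, integration of $1/D'$ over the primed variable costs at most $C(1+\sum_i|\ln|\xi_{k_i}||)$. Thus all the integrands are bounded by

$$
C\mathcal L^3\Big(1+\sum_i\big|\ln|\xi_{k_i}|\big|\Big)\Big/D .
$$

Suppose one momentum lies within $O(\lambda^2)$ of a Fermi point. The singularity in the two remaining variables is of the form $1/(|k|+|k'|)$, which is locally in $L^{3/2}$. This region therefore contributes $O(\lambda^2\mathcal L^p)$. The region $k_1\gtrsim\lambda^{-2}$ obeys the same bound, because $D\gtrsim k_1^2$.

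By Appendix A, restoring the full potential costs $O(\kappa^\theta)=O(\lambda^2)$. Hence Eq. (C7), divided by $L$, tends to

$$
\lambda^2e_2+\lambda^3e_3+O(\lambda^4\mathcal L^p).
$$

### 5. Lower and upper bounds

Combine Eqs. (C3)–(C6) and use $\lambda\le t^{1/4}$. For $\psi=\Omega$ and for $\psi=e^{-\lambda B}\Psi$, we obtain as $L\to\infty$

$$
\frac1L\langle K+\lambda W\rangle_{e^{\lambda B}\psi}=t+\lambda^2e_2+\lambda^3e_3+O(\lambda\mathcal L^pt^{3/4})+o(1),\qquad t=t(\psi). \tag{C8}
$$

For the lower bound take $\psi=e^{-\lambda B}\Psi$. Young's inequality gives

$$
t-C\lambda\mathcal L^pt^{3/4}\ge-C'\lambda^4\mathcal L^{4p}.
$$

By Appendix B, the two omitted parts of $W_{\rm tot}$ are bounded below by $-C\kappa L$.

For the upper bound take $\psi=\Omega$, so that $t=\lambda^4$. In the trial state $e^{\lambda B}\Omega$, the short-range part is $O(\kappa L)$ by Eqs. (B1) and (C4).

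To bound the long-range part, we estimate $[\delta\rho(f),B]$. Each vertex of $B$ is a product of two neutral pairs $a^\dagger(h_x)a(h_x')$. Here $a$ is the electron annihilator, and $h_x,h_x'$ are wave packets centered at $x$. In the commutator with such a pair, $f$ may be replaced by $f-f(x)$.

A packet of momentum width $d$ is the periodization of a function with $|h(z)|\lesssim d\,(1+d|z|)^{-3}$. Cutting the $z$ axis into intervals of length $1/d$ gives

$$
\int\big\|(f-f(x))h_x\big\|_2\,dx\lesssim d^{-1/2}\|f'\|_1\sum_{n\ge0}(1+n)^{-2}.
$$

This replaces one leg norm $d^{1/2}$ by $d^{-1/2}$, at a cost of at most $\lambda^{-2}$. Since $\|f_{s,x}'\|_1\le2$, we have $\|[\delta\rho(f_{s,x}),B]\|\lesssim\lambda^{-2}\mathcal L^p$. Hence

$$
\|\delta\rho(f_{s,x})e^{\lambda B}\Omega\|\lesssim\lambda^{-1}\mathcal L^p .
$$

By Eq. (B2), the long-range part is $O(\kappa^2\lambda^{-2}\mathcal L^pL)$, which is negligible.

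Every limit point of $E_N/L$ therefore equals $\lambda^2e_2+\lambda^3e_3+O(\lambda^4\mathcal L^p)$. Equations (3) and (5) give Theorem 1. ∎

## APPENDIX D: THE THIRD-ORDER COEFFICIENT

For $V=-2\ln|q|$, Eqs. (4) and (5) give

$$
\pi^4\epsilon_1^*=I_{\rm lad}+I_{\rm se}+I_{\rm ph},
$$

where $I_{\rm lad}$ combines the pp and hh terms. The $I$'s are the integrals of Eq. (4) with $V=-\ln|q|$ and without the factors of $2\pi$.

The integrands are translation invariant and homogeneous. We can therefore fix the position and scale of the excitation and integrate over the two Fermi points $\alpha<\beta$ instead. Changing variables from the scale of the excitation to the length $\beta-\alpha$ gives the measure $d\alpha\,d\beta/(\beta-\alpha)$.

In this appendix we write

$$
\langle F\rangle=\int_0^1F\,\frac{dy}y,\quad \ell=\ln y,\quad z=\ln(1+y),\quad A=\mathrm{Li}_2(-y),\quad S=\frac12\int_0^y\ln^2(1+y')\frac{dy'}{y'} .
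$$

### 1. Ladder terms

Center the excitation so that $k_4=-k_1$ and $k_3=-k_2$. Put $y=u/v=(k_1-k_2)/(k_1+k_2)$. Fix $k_2=1$ in the pp term and $k_1=1$ in the hh term.

In both cases the matrix element is $\ln[(1-yy')/|y-y'|]$, and the rest of the measure is $\frac12\ln y\ln y'\,dy\,dy'/(yy')$. For $y<y'$, the integrals over the Fermi points are $2\nu/(1-y)$ and $2\nu/(1+y)$, respectively, where

$$\nu=(1+y)\ln(1+y)+(1-y)\ln(1-y).$$

Hence $I_{\rm lad}=4\langle\ell F\nu/(1-y^2)\rangle$, with

$$
F=\int_y^1\ln y'\,\ln\frac{1-yy'}{y'-y}\,\frac{dy'}{y'}=\frac{\ell^3}3+\ell\,[\zeta_2+\mathrm{Li}_2(y^2)]+\zeta_3-\mathrm{Li}_3(y^2).
$$

Let $Z_s(j)=\sum_{n\ge j}n^{-s}$. Termwise integration and partial fractions give

$$
4\langle\ell Fy^{2n}\rangle=Z_2(n)Z_3(n)-Z_2(n+1)Z_3(n+1).
$$

Also, $\nu=\sum_{j\ge1}y^{2j}/[j(2j-1)]$. The sum over $n$ telescopes, leaving

$$
I_{\rm lad}=\sum_{j\ge1}\frac{Z_2(j)Z_3(j)}{j(2j-1)}=64\sum_{n,m\ {\rm even}}\ \sum_{j\le\min(n,m)}\frac{(-1)^{j-1}}{j\,n^2m^3}. \tag{D1}
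$$

### 2. Self-energy term

Fix $v=1$ and $u=y$, and let $\varphi(s)=s\ln s$. The two Fermi points contribute equally. Thus $I_{\rm se}=2\int_0^1\ell^2Y\,dy/y^2$, where

$$
\begin{aligned}
Y&=\int_0^y[\varphi(1+s)-\varphi(1-y+s)-\varphi(s)-\varphi(y-s)]\ln\frac{1+s}{1-y+s}\,ds\\
&=\tfrac12\big[\varphi(1+y)^2-\varphi(1-y)^2\big]-\int_0^y[\varphi(s)+\varphi(y-s)]\ln\frac{1+s}{1-s}\,ds .
\end{aligned}
$$

With $H_n$ the harmonic numbers, the series of $Y$ is

$$
Y=\sum_{n=2,4,\ldots}y^{n+1}\left[-\frac{2\ell}{n(n-1)}-\frac{2H_n}{n(n^2-1)}+\frac4{n^2(n^2-1)}-\frac2{n(n+1)}+\frac2{(n-1)^2}\right].
$$

Integration and partial fractions give

$$
I_{\rm se}=8\ln2+2\zeta_2-3\zeta_3-2\zeta_4-\tfrac54\zeta_5-8\sum_{n\ {\rm even}}H_n\left(\frac1{n^2-1}-\frac1{n^2}-\frac1{n^4}\right).
$$

The first sum is $\frac38\zeta_2+\frac12\ln2$, by summation by parts. The other two are the classical Euler sums $\frac{11}{16}\zeta_3$ and $\frac{37}{64}\zeta_5-\frac14\zeta_2\zeta_3$. Therefore

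$$
I_{\rm se}=4\ln2-\zeta_2+\tfrac52\zeta_3-2\zeta_4+\tfrac{27}8\zeta_5-2\zeta_2\zeta_3. \tag{D2}
$$

### 3. Particle-hole term

Take $k_4=0$ and $v<v'<u+v$. The Fermi points range over

$$0<\alpha<\min(u,v),\qquad\max(u,v')<\beta<u+v.$$

Let $M(u,v,v')$ be the integral of $1/(\beta-\alpha)$ over this region. Then

$$
I_{\rm ph}=4\iint_{0<v<v'<v+1}M(1,v,v')\ln v\,\ln v'\,\ln(v'-v)\,\frac{dv\,dv'}{vv'} .
$$

The derivative $M_u=\partial_uM$ is homogeneous of degree zero. At $u=1$ it equals

$$
M_u=\ln(1+v)+\mathbf 1_{v'<1}\ln(1-v)-\mathbf 1_{v>1}\ln(v'-1).
$$

Write $M=\int_0^1M_u\,du$ and rescale $v$ and $v'$ by $u$. This gives

$$
I_{\rm ph}=4\int_0^1J(\ln u)\,du=4(J_0-J_1+2J_2-6J_3), \tag{D3}
$$

where

$$
J(x)=\sum_{k=0}^3J_kx^k=\iint_{0<v<v'<v+1}M_u\,(x+\ln v)(x+\ln v')\big(x+\ln(v'-v)\big)\frac{dv\,dv'}{vv'} .
$$

We now do one integration in each of the three terms of $M_u$.

- In the first term, integrate over $v'$ at $v=y$ and at $v=1/y$. Call the results $g_+$ and $g_-$.
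- In the second, integrate over $v'$ at $v=y$. Call the result $f$.
- In the third, integrate over $v$ at $v'=1+y$ and at $v'=1+1/y$. Call the results $h_+$ and $h_-$.

Omitting the factors that depend only on the outer variable, we find

$$
\begin{aligned}
g_+&=-\tfrac13\ell^3-\zeta_2\ell-\zeta_3-\mathrm{Li}_3(-y)+S+x(\tfrac12z^2-\ell^2-A-\zeta_2)+x^2(z-\ell),\\
g_-&=-\ell A-S+x(\tfrac12z^2-\ell z+A)+x^2z,\\
f&=-\tfrac13\ell^3-\zeta_2\ell-\zeta_3+\mathrm{Li}_3(y)+x(\mathrm{Li}_2(y)-\ell^2-\zeta_2)-x^2\ell,\\
h_+&=\tfrac13z^3+zA+S+\tfrac12\ell z^2+x(z^2+\ell z+A)+x^2z,\\
h_-&=h_+-\ell(z^2+A+2xz).
\end{aligned}
$$

Thus

$$
\begin{aligned}
J(x)={}&\big\langle(x+\ell)[zg_++f\ln(1-y)]+(x-\ell)(z-\ell)g_-+\ell(x+z-\ell)h_-\big\rangle\\
&-\int_0^1\ell\,\big[(x+z)h_++(x+z-\ell)h_-\big]\frac{dy}{1+y}.
\end{aligned}\tag{D4}
$$

Integrate by parts, using $dz=dy/(1+y)$, $dA=-z\,dy/y$ and $dS=\frac12z^2dy/y$. For the term containing $f$, use the standard values $\langle\mathrm{Li}_2(y)^2\rangle=2\zeta_2\zeta_3-3\zeta_5$ and $\langle\ell\,\mathrm{Li}_2(y)^2\rangle=-\frac13\zeta_6$. The result is

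$$
\begin{aligned}
J_3&=3\langle z^2\rangle-\tfrac14\zeta_3,\\
J_2&=\langle\tfrac73z^3-\tfrac52\ell z^2\rangle-\tfrac18\zeta_4,\\
J_1&=\langle\tfrac23z^4-\tfrac13\ell z^3+3z^2A-\tfrac72A^2+2\ell^2z^2\rangle+\tfrac52\zeta_2\zeta_3-5\zeta_5,\\
J_0&=\langle\tfrac2{15}(z^5+5z^3A)-\ell z^2A+\ell zS+\tfrac16\ell^2z^3+\ell A^2-\tfrac16\ell^3z^2\rangle+\tfrac{17}{48}\zeta_6-\tfrac1{64}\zeta_3^2 .
\end{aligned}\tag{D5}
$$

### 4. Reduction to zeta values

By the shuffle product, each bracket in Eq. (D5) is a combination of alternating multiple zeta values of weight at most six. The same is true of the sum (D1). Proven reductions of all such values through weight twelve are published in Ref. [12]. We do not reprove these reductions here. In our notation, the instances needed are

$$
\begin{aligned}
\langle z^2\rangle&=\tfrac14\zeta_3,\qquad\langle\ell z^2\rangle=-2\sigma_4,\qquad\langle z^3\rangle=\tfrac38\zeta_4-3\sigma_4,\\
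\langle\ell^2z^2\rangle&=2\zeta_2\zeta_3-\tfrac{29}8\zeta_5,\qquad\langle A^2\rangle=\tfrac34\zeta_2\zeta_3-\tfrac{17}{16}\zeta_5,\\
\langle z^4-2\ell z^3\rangle&=\tfrac{93}8\zeta_5-6\zeta_2\zeta_3,\qquad\langle\ell z^3+3z^2A\rangle=\tfrac{21}8\zeta_2\zeta_3-\tfrac{177}{32}\zeta_5,\\
\langle\ell^3z^2\rangle&=-12\sigma_6,\qquad\langle\ell A^2\rangle=4\sigma_6-\tfrac32\zeta_3^2+\tfrac{175}{96}\zeta_6,\\
\langle\ell^2z^3\rangle&=-18\sigma_6+3\zeta_3^2-\tfrac{15}4\zeta_6,\qquad\langle\ell zS\rangle=\sigma_6-\tfrac{31}{64}\zeta_3^2+\tfrac{31}{48}\zeta_6,\\
\langle\ell z^2A\rangle&=7\sigma_6+\zeta_2\sigma_4-3\zeta_3^2+4\zeta_6,\\
\langle z^5+5z^3A\rangle&=\tfrac{15}2(\zeta_2\sigma_4-\sigma_6)-\tfrac{15}{16}\zeta_3^2+\tfrac5{64}\zeta_6,\\
I_{\rm lad}&=\tfrac{33}4\zeta_3^2-\tfrac{39}4\zeta_6 .
\end{aligned}\tag{D6}
$$

Substitution in Eq. (D5) gives

$$
J_3=\tfrac12\zeta_3,\qquad J_2=\tfrac34\zeta_4-2\sigma_4,\qquad J_1=\tfrac52\zeta_2\zeta_3-\tfrac{101}{16}\zeta_5,\qquad J_0=\tfrac{11}8\zeta_3^2-\tfrac{43}{24}\zeta_6-4\sigma_6 .
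$$

Adding $I_{\rm lad}$, Eq. (D2) and Eq. (D3) yields Eq. (8). The three contributions are $2.0016667$, $1.5131729$ and $-2.6921024$, with sum $0.8227372$. Together with the continuity shown in Appendix A, this proves Theorem 2(b). ∎

## REFERENCES

[1] P.-F. Loos, J. Chem. Phys. **138**, 064108 (2013); arXiv:1207.6849.

[2] P.-F. Loos and P. M. W. Gill, *Uniform electron gases. I. Electrons on a ring*, arXiv:1302.6661; see also arXiv:1207.0908.

[3] V. Ashokan *et al.*, Phys. Rev. B **101**, 075130 (2020); arXiv:1909.09331.

[4] A. Girdhar, V. Ashokan, N. D. Drummond, K. Morawetz, and K. N. Pathak, *Electron correlation and confinement effects in quasi-one-dimensional quantum wires at high density*, arXiv:2112.12064.

[5] V. Gangwar, V. Ashokan, A. Girdhar, K. Morawetz, N. D. Drummond, and K. N. Pathak, *Correlation effects in one-dimensional metallic quantum wires under various confinements*, arXiv:2507.17925.

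[6] N. Benedikter, S. Lill, M. Porta, and B. Schlein, *Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit*, arXiv:2610.25262.

[7] *The Gell-Mann–Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit*, arXiv:2612.34140.

[8] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

[9] A. B. Lauritsen and R. Seiringer, *Ground state energy of the dilute spin-polarized Fermi gas: Lower bound*, arXiv:2402.17558.

[10] G. Benfatto, G. Gallavotti, A. Procacci, and B. Scoppola, Commun. Math. Phys. **160**, 93 (1994).

[11] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, *Many particle Hardy inequalities*, arXiv:math/0608299.

[12] J. Blümlein, D. J. Broadhurst, and J. A. M. Vermaseren, *The multiple zeta value data mine*, Comput. Phys. Commun. **181**, 582 (2010); arXiv:0907.2557.
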